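\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,paralist}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Sums of Squares and Treewidth]{Sums of Squares and Treewidth\\ on Real Projective Varieties}
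\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which totally-real projective varieties have bounded Pythagoras number. On a subvariety of a real $2$-regular variety of dimension $d$, every sum of squares of linear forms is known to be a sum of $d+1$ squares. We prove a converse: a totally-real variety with Pythagoras number $k$, irreducible or not, lies on a $2$-regular variety whose dimension is bounded in terms of $k$ alone. In particular, a system of rank-one semidefinite constraints has bounded-rank solutions for all feasible right-hand sides exactly when its constraint vectors lie on a tree of scrolls of bounded dimension.
\end{abstract}

\maketitle
\addtocounter{section}{1}

\noindent
Two classical facts produce short sums of squares in spaces of arbitrarily large dimension. A nonnegative binary form is a sum of two squares, whatever its degree. A partial matrix whose pattern has treewidth $w$ has a positive-semidefinite completion of rank at most $w+1$ as soon as it has any. Blekherman, Sinn, Smith, and Velasco \cite{BSSV} explain both by one geometric mechanism. The purpose of this article is to prove that there is no other.

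The \define{Pythagoras number} $\py(X)$ of a real subvariety $X\subseteq\PP^n$ is the least $k$ such that every sum of squares of linear forms on $X$ is a sum of $k$ such squares. A variety is \define{$2$-regular} if its ideal has Castelnuovo--Mumford regularity at most $2$. By \cite[Theorem~0.4]{EGHP}, these are the varieties obtained by gluing varieties of minimal degree along linear spaces in a tree-like way. We define the \define{treewidth} $\tw(X)$ to be the least dimension of a real $2$-regular variety containing $X$. Theorem~1.1 in \cite{BSSV} gives $\py(X)\leqslant 1+\tw(X)$, and Remark~2.12 there asks to what extent this invariant is the geometric counterpart of the treewidth of a graph. Our main theorem shows that it governs the Pythagoras number of every totally-real variety.

\begin{theorem}\label{t:main}
There is a nondecreasing function $\beta\colon\NN\to\NN$ such that every non-degenerate totally-real subvariety $X\subseteq\PP^n$ satisfies
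\[
  \py(X)-1\leqslant \tw(X)\leqslant \beta\bigl(\py(X)\bigr)\,.
\]
\end{theorem}

\noindent
The bound does not depend on $n$, on the degree, or on the number of components. Our proof uses ultraproducts and gives no explicit formula for $\beta$.

Every totally-real variety lies on the same quadrics as one of its finite subsets, so the theorem is a statement about finite sets of points. A \define{configuration} is a linear subspace $V\subseteq\RR^E$, where $E$ is finite. The \define{displacement rank} of a function $t\in\RR^E$ is
\[
  \rho_V(t)\coloneqq\dim(V+tV)-\dim V\,;
\]
the name is borrowed from \cite{KKM}. For an indicator function, this is the order of a separation in the sense of matroid theory. For an injective function, it bounds the dimension of a scroll through the points, once the points outside the span of the others are set aside. A set $A\subseteq E$ is \define{unsplittable} if every $t\in\RR^E$ is constant on all but at most $\rho_V(t)$ elements of $A$. We deduce Theorem~\ref{t:main} from the following separator theorem.

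\begin{theorem}\label{t:split}
The cardinality of an unsplittable set in a configuration is bounded in terms of the Pythagoras number of the configuration.
\end{theorem}

\noindent
The principal new tool is an approximate min--max theorem, which extends a scroll structure from part of a configuration to all of it. For $S\subseteq E$ and $t\in\RR^S$, let $\mu_V(t)$ be the maximum of $\rho_N(t)$ over all minors $N$ of $V$ on $S$; minors are recalled in Section~\ref{s:conf}. Every extension of $t$ to $E$ has displacement rank at least $\mu_V(t)$.

\begin{theorem}\label{t:link}
Every $t\in\RR^S$ has an extension $\tilde t\in\RR^E$ with $\rho_V(\tilde t)\leqslant 5\mu_V(t)$.
\end{theorem}

\noindent
This stands to Tutte's linking theorem \cite{Tut} roughly as Mader's path-packing theorem \cite{Mad} stands to Menger's theorem.

\subsection*{Known Cases}

For the variety of a graph, the Pythagoras number is the Gram dimension of Laurent and Varvitsiotis \cite{LV}. They show that it is minor-monotone and, using the work of Colin de Verdi\`ere \cite{CdV}, unbounded on planar graphs. For these varieties, Theorem~\ref{t:main} therefore follows from the grid theorem of Robertson and Seymour \cite{RS}, and \cite{CC} gives a polynomial bound. The matroid grid theorem of Geelen, Gerards, and Whittle \cite{GGW} excludes long lines and their duals as minors, so it does not cover real configurations. We use neither grid theorem.

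For irreducible varieties, Theorems~1.4 and~1.5 in \cite{BSSV} classify those with $\py(X)=1+\dim(X)$ and the arithmetically Cohen--Macaulay ones with $\py(X)=2+\dim(X)$. Han, Jung, and Park \cite{HJP} remove the Cohen--Macaulay hypothesis in codimension three and in large degree. These classifications are exact, but they concern only the two smallest values of the Pythagoras number.

\subsection*{Consequences}

For the points given by vectors $v_1,\dotsc,v_N$, the inequality $\py(X)\leqslant k$ says that every feasible system $v_i^{\T}Pv_i=b_i$, $P\succeq0$, has a solution of rank at most $k$. Theorem~\ref{t:main} characterizes the families of such systems for which $k$ is bounded. It also has the following consequences, in which $\ell(X)$ is the length of the linear strand in the minimal free resolution of the ideal of $X$.

\begin{corollary}\label{c:main}
Every non-degenerate totally-real subvariety $X\subseteq\PP^n$ satisfies $\ell(X)\geqslant n-\beta(\py(X))$. The Gale dual $V^\perp$ of a configuration $V$ satisfies $\py(V^\perp)\leqslant 1+\beta(\py(V))$.
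\end{corollary}

\noindent
For irreducible $X$, Theorems~1.2 and~1.3 in \cite{BSSV} bound both $\ell(X)$ and $n+1-\py(X)$ above by the quadratic persistence; the corollary compares these two numbers directly. A general canonical curve of genus $g$ has $\py(X)\leqslant\sqrt{6g}$ and $\ell(X)\leqslant g/2$ by \cite[Examples~2.10 and~4.7]{BSSV}, so $\beta$ grows at least quadratically.

\subsection*{Organization}

Section~\ref{s:conf} derives Theorem~\ref{t:main} from Theorem~\ref{t:split}. Section~\ref{s:link} proves Theorem~\ref{t:link}. Section~\ref{s:irr} finds a function of bounded displacement rank on an irreducible variety, and Section~\ref{s:low} gives lower bounds on Pythagoras numbers in terms of connectivity. Section~\ref{s:split} combines these to prove Theorem~\ref{t:split}.

\subsection*{Conventions}

Varieties are reduced but may be reducible. A real variety is totally real if its real points are Zariski dense. The letter $k$ denotes a positive integer. For a linear space $W$ of functions, $W^2$ is the span of all products of two elements. We identify a function on a finite set with a diagonal matrix and write $[t,M]\coloneqq tM-Mt$.

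%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configurations and scrolls}\label{s:conf}

\noindent
This section collects the basic properties of our invariants. It then builds a $2$-regular variety from functions of small displacement rank.

\subsection*{Spaces of quadratic forms}

Let $\cL$ be a linear space of quadratic forms on a finite-dimensional real vector space $V$. We write $\py(\cL)$ for the least $k$ such that, for all $f_1,\dotsc,f_N\in V$, there are $g_1,\dotsc,g_k\in V$ with $\sum_i q(f_i)=\sum_j q(g_j)$ for all $q\in\cL$. For a configuration $V\subseteq\RR^E$, we regard each $z\in E$ as a linear form on $V$. We set $\py(V)\coloneqq\py(\cL)$, where $\cL$ is spanned by the squares $z^2$; in this case $\dim\cL=\dim V^2$.

\begin{lemma}\label{l:py}\hfill
\begin{compactenum}[\upshape i.]
\item The number $\py(\cL)$ does not increase when $\cL$ is replaced by a subspace, or is restricted to the kernel of a positive-semidefinite member.
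\item If $\cL\supseteq\Sym^2U$ for a subspace $U\subseteq V^*$, then $\py(\cL)\geqslant\dim U$.
\item We have $\dim\cL\leqslant\py(\cL)\dim V$.
\item Suppose that forms $q_1^\epsilon,\dotsc,q_l^\epsilon$ span a space with Pythagoras number at most $k$ and converge as $\epsilon\to0$. If the span of the limits contains a positive-definite form, then its Pythagoras number is at most $k$.
\end{compactenum}
\end{lemma}

\begin{proof}
If a positive-semidefinite $q\in\cL$ vanishes at all the $f_i$, then it vanishes at all the $g_j$; this gives part~\emph{i}. For part~\emph{ii}, compare the ranks of two equal Gram matrices on $U$. For part~\emph{iii}, the polynomial map $V^k\to\cL^*$ has an image with interior points when $k=\py(\cL)$. In part~\emph{iv}, the positive-definite form keeps the vectors $g_j^\epsilon$ bounded, so we may pass to a convergent subsequence.
\end{proof}

\subsection*{Minors and connectivity}

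The \define{face} of $V$ obtained by \define{contracting} a set $C\subseteq E$ is $V_C\coloneqq\{f\in V : f|_C=0\}$. A \define{minor} of $V$ on $S\subseteq E$ is a restriction $V_C|_S$ with $C\cap S=\varnothing$; the elements outside $C\cup S$ are \define{deleted}. By Lemma~\ref{l:py}, taking a minor does not increase the Pythagoras number.

Displacement rank makes sense for a finite-dimensional subspace $V$ of any commutative algebra, and it equals the codimension of $\{f\in V: tf\in V\}$ in $V$. Hence it does not increase in a minor. Writing $\dist(V,V')\coloneqq\dim(V+V')-\dim(V\cap V')$, we also have
\begin{equation}\label{e:rho}
\begin{gathered}
  \rho(s+t)\leqslant\rho(s)+\rho(t),\qquad \rho(st)\leqslant\rho(s)+\rho(t),\qquad \rho(t^{-1})=\rho(t),\\
  |\rho_V(t)-\rho_{V'}(t)|\leqslant\dist(V,V').
\end{gathered}
\end{equation}
For $P\subseteq E$, let $\spn{P}$ be its span in $V^*$ and set $\partial P\coloneqq\spn{P}\cap\spn{E\setminus P}$. A function $f\in V$ vanishes on $\partial P$ if and only if $1_Pf\in V$. Thus
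\[
  \lambda_V(P)\coloneqq\dim\partial P=\rho_V(1_P)=\dim V-\dim V_P-\dim V_{E\setminus P}
\]
is the usual connectivity function, which is symmetric and submodular. Every fibre $P=t^{-1}(c)$ satisfies $\lambda_V(P)\leqslant\rho_V(t)$, because multiplication by $t-c$ maps $\{f\in V:tf\in V\}$ into $V_P$ with kernel $V_{E\setminus P}$.

Let $B\subseteq E$ be a basis of $V^*$ and let $(x_b)_{b\in B}$ be the dual basis of $V$. The \define{fundamental matrix} is the symmetric $E\times E$ matrix $H$ with $H_{bz}=H_{zb}=x_b(z)$ for $b\in B$ and $z\notin B$, and with zeros elsewhere. Since $tx_b-t(b)x_b$ vanishes on $B$, we have
\[
  \rk\,[t,H]=2\rho_V(t)\qquad\text{and}\qquad \rk H_{P,E\setminus P}=\lambda_V(P).
\]
The submatrix $H_{SS}$ is a fundamental matrix of the minor $V_{B\setminus S}|_S$, and every minor arises in this way from some basis. In particular, removing one element lowers the connectivity of a partition by at most one.

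For disjoint sets $S,S'\subseteq E$, let $\kappa(S,S')$ be the minimum of $\lambda(P)$ over $S\subseteq P\subseteq E\setminus S'$. Tutte's linking theorem \cite{Tut} states that $\kappa(S,S')$ is the maximum of $\lambda_N(S)$ over the minors $N$ on $S\cup S'$. Consequently, each element outside $S\cup S'$ can be either deleted or contracted without lowering $\kappa(S,S')$.

\subsection*{Building a $2$-regular variety}

We identify a subspace of $V^*$ with the corresponding projective linear space.

\begin{lemma}\label{l:scroll}
Let $Z_0,\dotsc,Z_l$ be the fibres of $t\in\RR^E$ and set $U\coloneqq\sum_i\partial Z_i$. There is a real $2$-regular variety in $U$ of dimension at most $\rho_V(t)$ that contains every $\partial Z_i$.
\end{lemma}

\begin{proof}
The space $V^\circ\coloneqq\{f\in V:tf\in V\}$ contains $U^\perp$. Consider the matrix of linear forms on $U$ whose columns are $(f,tf)^\T$, where $f$ runs through a basis of $V^\circ/U^\perp$. It has $\dim U-\rho_V(t)$ columns, and it has rank at most one on each $\partial Z_i$.

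Suppose that $(a+bt)f$ vanishes on $U$, where $f\in V^\circ\otimes\mathbb{C}$ and $(a,b)\in\mathbb{C}^2\setminus\{0\}$. Then $f$ vanishes on all but at most one of the spaces $\partial Z_i$. Each of these spaces lies in the sum of the others, so $f$ vanishes on $U$. Thus the matrix is $1$-generic. By \cite[Theorem~6.4]{Eis}, its $2\times2$ minors define a variety of minimal degree and dimension $\rho_V(t)$. If there are fewer than two columns, then $U$ itself suffices.
\end{proof}

The recursion in the next proof follows the standard construction of branch-decompositions; compare \cite{OS}.

\begin{proposition}\label{p:build}
If no minor of $V$ has an unsplittable set of cardinality $\tau$, then $E$ lies on a real $2$-regular variety of dimension at most $2\tau$.
\end{proposition}

\begin{proof}
We prove by induction on $|Z|$ that, for every nonempty $Z\subseteq E$ with $\lambda(Z)\leqslant\tau$, there is such a variety in $\spn{Z}$ that contains $Z$ and $\partial Z$. The case $Z=E$ is the proposition, and the case $|Z|=1$ is trivial.

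For $|Z|>1$, we construct $t\in\RR^E$ with $\rho_V(t)\leqslant2\tau$ whose zero set is $Z_0\coloneqq E\setminus Z$ and whose other fibres $Z_1,\dotsc,Z_l$ are proper subsets of $Z$ with $\lambda(Z_i)\leqslant\tau$. If $\lambda(Z)<\tau$, take $t=1_Z+1_{\{z\}}$ for any $z\in Z$.

If $\lambda(Z)=\tau$, let $A\subseteq Z_0$ index a basis for the columns of $H_{ZZ_0}$, and let $N$ be the minor given by the principal submatrix on $Z\cup A$. We have $\lambda_N=\lambda_V$ on subsets of $Z$, and $\lambda_N(A')=|A'|$ for $A'\subseteq A$. Since $A$ is not unsplittable in $N$, some function $s$ satisfies $\rho_N(s)<|A\setminus P|$ for all of its fibres $P$. Submodularity gives
\[
  \lambda(P\cap Z)\leqslant\lambda_N(P)+\lambda_N(Z)-\lambda_N(P\cup Z)\leqslant\rho_N(s)+\tau-|A\setminus P|<\tau\,;
\]
in particular $P\cap Z\ne Z$. After adding a constant, $s$ has no zeros. Let $t$ equal $s$ on $Z$ and $0$ on $Z_0$. Then $\rk\,[t,H]\leqslant2\rho_N(s)+2\tau<4\tau$, as required.

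Let $Y_0$ be the variety given by Lemma~\ref{l:scroll}, and let $Y_i$ be the variety given by induction for $Z_i$. The spans of $Y_0\cup\dotsb\cup Y_{i-1}$ and $Y_i$ meet exactly in $\partial Z_i$, which lies on both varieties. The sum of their ideals $I$ and $I'$ is therefore generated by linear forms. The exact sequence $0\to I\cap I'\to I\oplus I'\to I+I'\to0$ shows that the union is again $2$-regular. Hence $Y_0\cup\dotsb\cup Y_l$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
By Theorem~\ref{t:split}, there is a least integer $\tau(k)$ exceeding the cardinality of every unsplittable set in every configuration with Pythagoras number at most $k$. Set $\beta\coloneqq2\tau$. Choose a finite set $E\subseteq X(\RR)$ that lies on the same quadrics as $X$. Evaluating linear forms at affine representatives gives a configuration $V$ with $\py(V)=\py(X)$. Proposition~\ref{p:build} yields a $2$-regular variety $Y\supseteq E$ of dimension at most $\beta(\py(X))$. It is cut out by quadrics, so it contains $X$. The other inequality is \cite[Theorem~1.1]{BSSV}.

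The ideal of $Y$ has a linear resolution, so \cite[Corollary~1.28]{AN} gives $\ell(X)\geqslant\ell(Y)\geqslant n-\dim Y$. Finally, we have $\rho_{V^\perp}=\rho_V$, and the minors of $V^\perp$ are the orthogonal complements of the minors of $V$. Thus Proposition~\ref{p:build} applies to $V^\perp$ with $\tau=\tau(\py(V))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A linking theorem for displacement rank}\label{s:link}

\noindent
We express $\mu_V(t)$ as the rank of a skew-symmetric matrix with indeterminate entries, in the spirit of Lov\'asz's treatment of matroid matching \cite{Lov}. Differentiating this matrix produces the extension in Theorem~\ref{t:link}.

Fix $t\in\RR^S$ and a fundamental matrix $H$ with basis $B$. Set $O\coloneqq E\setminus S$, let $\Theta$ be a diagonal matrix of indeterminates $\theta_z$, and put $G\coloneqq(H+\Theta)^{-1}$. Then $G_{SS}=(\Theta_S+\Sigma)^{-1}$, where
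\[
  \Sigma\coloneqq H_{SS}-H_{SO}(H_{OO}+\Theta_O)^{-1}H_{OS}\,.
\]
We say that $\Sigma$ is obtained from $H$ by \define{eliminating} $O$.

\begin{lemma}\label{l:pf}
Both $[t,G_{SS}]$ and $[t,\Sigma]$ have rank $2\mu_V(t)$.
\end{lemma}

\begin{proof}
Since $[t,G_{SS}]=-G_{SS}[t,\Sigma]G_{SS}$, the two ranks agree, and we may specialize $\theta_z$ to $1$ on $S\cap B$ and to $-1$ on $S\setminus B$. Given positive weights $w_z$ that equal $1$ on $S$, set $\theta_z=w_z$ on $B$ and $\theta_z=-1/w_z$ off $B$; the matrix $H+\Theta$ is then invertible. For $a\in\RR^S\subseteq\RR^E$, let $f\in V$ minimize $\sum_zw_z(f(z)-a(z))^2$. The normal equations say that $Ga$ equals $f$ on $B$ and $w(f-a)$ off $B$. Hence $G_{SS}$ differs from the map $a\mapsto f|_S$ by a diagonal matrix.

Now let $w=1/\epsilon$ on a set $C\subseteq O$ and $w=\epsilon$ on $O\setminus C$. As $\epsilon\to0$, the map $a\mapsto f|_S$ tends to the orthogonal projection $\Pi$ onto the minor $N=V_C|_S$. Since $\rk\,[t,\Pi]=2\rho_N(t)$, the generic rank is at least $2\mu_V(t)$.

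Conversely, let $p$ be a nonzero principal Pfaffian of $[t,G_{SS}]$. Varying one $\theta_z$ changes $G$ by a multiple of a fixed rank-one matrix, and a Pfaffian is affine along a skew-symmetric direction of rank two. The Sherman--Morrison formula thus shows that $p\det(H+\Theta)$ is affine in each variable, so it is a multi-affine polynomial. Choose a monomial $\prod_{z\in P}\theta_z$ that occurs in it. One of the degenerations above has $|\theta_z|=1/\epsilon$ on $P$ and $|\theta_z|=\epsilon$ on $O\setminus P$. Along it, $p\det(H+\Theta)$ has exact order $\epsilon^{-|P|}$, whereas $\det(H+\Theta)$ has order at most $\epsilon^{-|P|}$. Therefore the corresponding Pfaffian of $[t,\Pi]$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:link}]
Work over $\RR(\theta)$ and set $\mu\coloneqq\mu_V(t)$. Let $\Phi$ be the image of the skew-symmetric matrix $\Gamma\coloneqq[t,G_{SS}]$, and let $g_y$ be the column $G_{Sy}$. Writing $\partial_y$ for $\partial/\partial\theta_y$, we have
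\[
  \partial_yg_z=-G_{yz}\,g_y\qquad\text{and}\qquad\partial_y\Gamma=g_y(tg_y)^\T-(tg_y)g_y^\T.
\]
Differentiating $\Gamma v=0$ shows that $\partial_y\Gamma$ maps $\ker\Gamma$ into $\Phi$. If $g_y\notin\Phi$, then some $v\in\ker\Gamma$ has $g_y^\T v=1$, so $(t-c_y)g_y\in\Phi$ for a unique $c_y\in\RR(\theta)$. For $g_z\notin\Phi$, write $(t-c_z)g_z=\Gamma a$. Differentiation gives
\begin{equation}\label{e:diff}
  (\partial_yc_z)\,g_z\equiv-G_{yz}(t-c_z)g_y-(\partial_y\Gamma)a\pmod\Phi.
\end{equation}
For $y=z$, we have $\partial_z\Gamma=g_z(\Gamma a)^\T-(\Gamma a)g_z^\T$ and $(\Gamma a)^\T a=0$. Hence $\partial_zc_z=0$ whenever $c_z$ is defined.

Suppose that $z\in O$ and $g_z\notin\Phi+t\Phi$. We claim that $c_z$ is constant. The right side of \eqref{e:diff} is a combination of $g_y$ and $tg_y$. If $\partial_yc_z\ne0$, it follows that $g_y\notin\Phi$ and that $g_z-\gamma g_y\in\Phi$ for some scalar $\gamma$. Applying $t-c_y$ gives $(c_z-c_y)g_z\in\Phi+t\Phi$, so $c_z=c_y$. This contradicts $\partial_yc_y=0$.

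Extend $t$ to $S\cup\{z\}$ by $t(z)\coloneqq c_z$. This borders $\Gamma$ by the column $\Gamma a$ and the row $a^\T\Gamma$, which does not change its rank. By Lemma~\ref{l:pf}, the number $\mu$ is unchanged. Repeating this step, we may assume that every column of $G_{SO}$ lies in $\Phi+t\Phi$. Since $G_{SO}=-G_{SS}H_{SO}(H_{OO}+\Theta_O)^{-1}$, we obtain $\rk H_{SO}\leqslant4\mu$. The extension $\tilde t$ by zero now satisfies $\rk\,[\tilde t,H]\leqslant\rk\,[t,H_{SS}]+8\mu\leqslant10\mu$.
\end{proof}

We also need to raise the displacement rank of a given minor without moving far. All minors of $V$ on $S$ lie between $V_O|_S$ and $V|_S$, so any two of them are at distance at most $\lambda_V(S)$.

\begin{proposition}\label{p:local}
Let $N$ be a minor of $V$ on $S$ and let $0\leqslant j\leqslant\mu_V(t)$. There is a minor $V'$ of $V$, having $N$ as a minor, such that $\mu_{V'}(t)\geqslant j$ and $\lambda_{V'}(S)\leqslant j^2+j$.
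\end{proposition}

\begin{proof}
Choose $H$ so that $H_{SS}$ represents $N$. For $P\subseteq O$, let $\mu(P)$ be the value of $\mu$ for the principal submatrix on $S\cup P$. Suppose that $\mu(P)=m<j$, and choose a minimal $Q\subseteq O\setminus P$ with $\mu(P\cup Q)>m$. It suffices to prove that
\[
  \rk H_{S,P\cup Q}\leqslant\rk H_{SP}+2m+2,
\]
because we may iterate from $P=\varnothing$, and $\sum_{m<j}(2m+2)=j^2+j$.

Suppose that this inequality fails. Eliminating $P$ changes the columns of $H_{SQ}$ only by combinations of the columns of $H_{SP}$. Afterwards, three of them, indexed by $Z\subseteq Q$, are therefore independent modulo the image of the commutator of $t$ with the $S\times S$ block. Eliminate $Q\setminus Z$ as well, to obtain a matrix $H'$ on $S\cup Z$. By minimality, $\Gamma\coloneqq[t,H'_{SS}]$ still has rank $2m$. The columns of $g\coloneqq H'_{SZ}$ remain independent modulo its image, as one sees by letting the new indeterminates tend to infinity.

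Eliminating a subset $Z'\subseteq Z$ replaces $\Gamma$ by $\Gamma'\coloneqq\Gamma-[t,gKg^\T]$, where $K$ is $(H'_{Z'Z'}+\Theta_{Z'})^{-1}$ padded with zeros. By minimality, $\Gamma'$ has rank $2m$ when $Z'\neq Z$. For singletons, this forces $tg=gc+\Gamma a$ for a diagonal matrix $c$ and some matrix $a$. With $\delta\coloneqq[c,H'_{ZZ}]-a^\T\Gamma a$, direct multiplication gives
\[
  \Gamma'=(1-gKa^\T)\,\Gamma\,(1-aKg^\T)+gK\delta Kg^\T.
\]
The matrix $1-gKa^\T$ is invertible and preserves the column space of $g$. Hence the two skew-symmetric summands have independent images, and $\rk\Gamma'=2m+\rk\delta_{Z'Z'}$. Taking pairs $Z'$ shows that $\delta=0$. Taking $Z'=Z$ then gives $\mu(P\cup Q)=m$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Irreducible varieties}\label{s:irr}

\noindent
On an irreducible variety, we find a function of bounded displacement rank by projecting away from general points, as in the definition of quadratic persistence in \cite{BSSV}.

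Here and in Section~\ref{s:split}, we use ultraproducts over a non-principal ultrafilter on $\NN$. An object is \define{internal} if it is an ultraproduct of objects of the same kind. By \L o\'s's theorem, our results on finite configurations apply to internal ones. Internal cardinalities and dimensions may be infinite, and the word \emph{finite} keeps its usual meaning. We also use \define{overspill}: an internal set of integers with arbitrarily large finite members has an infinite member.

\begin{proposition}\label{p:irr}
For every $k$, there is an integer $m$ with the following property. Let $K$ be a formally real extension of a real closed field $\FF$, and let $W\subset K$ be a subspace with $2\leqslant\dim_\FF W<\infty$. If every sum of squares of elements of $W$ is a sum of $k$ such squares, then $\rho_W(s)\leqslant m$ for some $s\in K\setminus\FF$.
\end{proposition}

\begin{proof}
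After rescaling $W$ and shrinking $K$, we may assume that $K$ is the function field of the non-degenerate variety $Y\subseteq\PP^n$ defined by $W$. This variety is geometrically irreducible, and its $\FF$-points are Zariski dense. Let $\Bbbk$ be an algebraic closure of the function field of $Y^{n+1}$. Let $z_0,\dotsc,z_n\in Y(\Bbbk)$ be the tautological points and let $x_0,\dotsc,x_n$ be a dual basis of $W\otimes\Bbbk$. The span $W_I$ of the $x_i$ with $i\in I$ consists of the forms vanishing at the $z_j$ with $j\notin I$. Applying Lemma~\ref{l:py} at general $\FF$-points gives
\begin{equation}\label{e:growth}
  \dim W_I^2\leqslant k|I|.
\end{equation}

Since $\rho_W\leqslant n+1$, only large $n$ matter. It suffices to find a non-constant $s\in\Bbbk(Y)$ of bounded displacement rank. Indeed, for large $n$, such an $s$ is a ratio of linear forms, so the Nullstellensatz gives one over $\FF(\sqrt{-1})$. Its real or imaginary part is non-constant, with at most twice the displacement rank.

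Suppose that there is no bound. Take an ultraproduct of counterexamples and keep the same notation, so that $n$ is infinite. For a finite set $I$ of indices, let $Y_I$ be the irreducible projective variety over $\Bbbk$ defined by the homogeneous relations of finite degree among the $x_i$ with $i\in I$. Permutations of the $z_i$ are induced by field automorphisms, so the dimension and degree of $Y_I$ depend only on $|I|$. Castelnuovo's bound on the number of quadrics gives $\dim W_I^2\geqslant(d+1)|I|-\binom{d+1}{2}$ whenever $\dim Y_I\geqslant d$. By \eqref{e:growth}, the dimension of $Y_I$ is therefore a constant $d\geqslant1$ for large $|I|$.

The variety $Y_I$ is defined over the internal subfield generated by the $z_j$ with $j\notin I$. The $z_i$ with $i\in I$ give independent generic points of $Y_I$ over that subfield. Thus $Y_{I\cup\{b\}}\dashrightarrow Y_I$ is the projection away from a general point. For large $|I|$, it is birational by the trisecant lemma, and it lowers the degree by one. Fix a large finite $I_0$. For all finite $I\supseteq I_0$, the varieties $Y_I$ have the same function field, and $\deg Y_I=|I|+c\geqslant3$ for a constant $c$.

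For $b\notin I$, the exceptional divisor over the smooth point $z_b\in Y_{I\cup\{b\}}$ maps onto a $(d-1)$-plane in $Y_I$. Distinct indices $b,b'$ give distinct divisorial valuations, since their centres on $Y_{I\cup\{b,b'\}}$ are distinct. A divisor on $Y_I$ is the centre of only finitely many such valuations. Hence $Y_I$ contains infinitely many $(d-1)$-planes and is covered by them. Only one passes through a general point: otherwise a general surface section would be doubly ruled, and so would have degree at most two. The planes are therefore the fibres of a rational map to a smooth projective curve $C$. A birational linear projection takes a general plane of the family to a plane, so this map is the same for all $I\supseteq I_0$.

It follows that $W_I$ generates a vector bundle $\mathcal{E}_I$ on $C$ of rank $d$ and degree $\deg Y_I$. Fix a non-constant $s\in\Bbbk(C)$ with polar divisor $D$. The bundle $\mathcal{E}_I(D)$ contains $\mathcal{O}_C^d$ with torsion quotient, so
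\[
  \dim(W_I+sW_I)\leqslant h^0\bigl(\mathcal{E}_I(D)\bigr)\leqslant|I|+c+d\deg D+d.
\]
Thus $\rho_{W_I}(s)$ is bounded, and we may choose $I\supseteq I_0$ to maximize it. For every $b\notin I$, the two elements $x_b$ and $sx_b$ then span at most one dimension modulo $W_I+sW_I$. Summing over all $b$ gives $\rho_W(s)\leqslant\rho_{W_I}(s)$. This number is finite, contrary to the choice of the counterexamples.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds from connectivity}\label{s:low}

\noindent
This section supplies our substitute for the grid theorem. Given a face $W$ of $V$, group the elements of $E$ that do not vanish on $W$ into \define{classes}, according to proportionality on $W$. The \define{excess} of $W$ is the number of classes minus $\dim W$. Our goal is the following bound.

\begin{theorem}\label{t:classes}
For all $k$ and $c$, there are integers $m_0$ and $h$ with the following property. If $V$ has a face with excess at most $c$ and at least $m_0$ classes, and $\kappa(D,D')\geqslant h$ for all distinct classes $D,D'$, then $\py(V)>k$.
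\end{theorem}

\subsection*{Classes that are linked directly}

We first treat classes whose links avoid one another. The successive choice of orthogonal vectors in the proof is modelled on \cite{LSS}.

\begin{lemma}\label{l:star}
Suppose that $V$ has a face of dimension $r$ with exactly $r$ classes $D_1,\dotsc,D_r$. If, for all $a\neq b$, we have $\kappa(D_a,D_b)\geqslant2r$ after deleting the other $r-2$ classes, then $\py(V)\geqslant r$.
\end{lemma}

\begin{proof}
Let $F$ be the set of elements that vanish on the face, and pick $e_a\in D_a$. Then $V^*=\spn{F}\oplus\spn{e_1,\dotsc,e_r}$, and each $z\in D_a$ is proportional to $e_a+v_z$ for some $v_z\in\spn{F}$. Let $L_a$ be the span of these $v_z$. For positive weights $w_z$, the form $M\coloneqq\sum_{z\in F}w_zz^2$ is positive definite on $\spn{F}^*$. Let $G$ be the dual inner product on $\spn{F}$.

By Tutte's theorem, there is a set $C\subseteq F$ such that the images of $L_a$ and $L_b$ in $\spn{F}/\spn{C}$ share a subspace of dimension $2r$. As the weights on $C$ tend to infinity, $G$ tends to the pullback of an inner product on this quotient. Hence, for general weights, $G$ has rank at least $2r$ on every $L_a\times L_b$ with $a\ne b$. We can therefore choose $m_a\in L_a$ successively, orthogonal to $m_1,\dotsc,m_{a-1}$, so that $G(\cdot,m_1),\dotsc,G(\cdot,m_a)$ are independent on $L_b$ for every $b>a$.

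The span of the squares $z^2$ contains $M$, each $e_a^2$, and each $2e_av_z+v_z^2$. After rescaling the coordinates $e_a$, Lemma~\ref{l:py} shows that the space
\[
  \cL\coloneqq\RR M+\textstyle\sum_a(\RR e_a^2+e_aL_a)
\]
satisfies $\py(\cL)\leqslant\py(V)$. It contains the form $M+\sum_a\bigl(2e_am_a+G(m_a,m_a)e_a^2\bigr)$. By orthogonality, this form equals $M(u+\sum_ae_am_a^\sharp)$, where $u\in\spn{F}^*$ and $m_a^\sharp\coloneqq G(\cdot,m_a)$. It is thus positive semidefinite, and $e_1,\dotsc,e_r$ are coordinates on its kernel. For $v\in L_a$, the form $e_av$ restricts to $-e_a\sum_bG(v,m_b)e_b$ on this kernel. By descending induction on $a$, the restriction of $\cL$ contains $e_ae_b$ for all $b\leqslant a$. Lemma~\ref{l:py} gives $\py(\cL)\geqslant r$.
\end{proof}

\subsection*{Chains}

Let $\Omega$ be a real vector space of dimension $h$. A \define{chain} is a finite sequence in which each position $i$ carries either a vector $y_i\in\Omega$ or a covector $z_i\in\Omega^*$. Its variables are an initial state $\sigma_0\in\Omega$ and a scalar $\xi_i$ for each vector. The state at position $i$ is
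\[
  \sigma_i\coloneqq\sigma_0+\textstyle\sum_{j\leqslant i}\xi_jy_j\,.
\]
The Pythagoras number of the chain is that of the space spanned by the forms $\xi_i^2$ and $z_i(\sigma_i)^2$. The \define{graph} of an interval of positions joins $y_i$ to $z_j$ whenever $z_j(y_i)\ne0$, regardless of their order. The interval is \define{thick} if the covectors in some component of its graph span more than $k$ dimensions.

\begin{lemma}\label{l:chain}
A chain with Pythagoras number at most $k$ has fewer than $2^{1+\binom{h+1}{2}}$ pairwise disjoint thick intervals.
\end{lemma}

\begin{proof}
Every interval is itself a chain with Pythagoras number at most $k$. A \define{section} of an interval is a subspace of its variables, reached by repeatedly passing to the kernel of a positive-semidefinite member of its space of forms, on which the initial and final states are both isomorphisms onto $\Omega$. Setting all $\xi_i=0$ gives the trivial section, and sections of consecutive intervals can be concatenated. The \define{weight} of a section is the dimension of the restricted space of forms; it is at most $\binom{h+1}{2}$. It suffices to show that an interval containing $2^d-1$ disjoint thick intervals has a section of weight at least $d$.

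The case $d=0$ is clear. For the induction step, split the interval into consecutive pieces $I^-$, $I$, $I^+$, where $I$ is thick and $I^\pm$ have sections of weight at least $d$. Restrict to these two sections, and suppose that the whole interval has no section of weight exceeding $d$. Express the forms of $I^-$ in its final state and the forms of $I^+$ in its initial state. The trivial section of $I$ shows that these give the same space $\cA\subseteq\Sym^2\Omega^*$, that $\py(\cA)\leqslant k$, and that $z^2\in\cA$ for every covector $z$ in $I$.

Fix a vector $y$ in $I$ with variable $\xi$, and set the other scalar variables of $I$ to zero. Let $\sigma$ be the initial state of $I$. Suppose that $u,v\in\Omega^*$ have their squares in $\cA$ and do not vanish at $y$. The forms $\xi^2$, $u(\sigma)^2$, and $u(\sigma+\xi y)^2$ are available, so $(\xi-\gamma u(\sigma))^2$ is available for every $\gamma\in\RR$. For small $\gamma\ne0$, its kernel is a section. This section has weight at most $d$, so $(v+\gamma v(y)u)^2\in\cA$, and hence $uv\in\cA$.

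Thus the span $U_y$ of all such $u$ satisfies $\Sym^2U_y\subseteq\cA$, and it contains the neighbours of $y$. If $y$ and $y'$ have a common neighbour, then $U_y$ is spanned by elements that do not vanish at $y'$, so $U_y\subseteq U_{y'}$. Consequently, $U_y$ is constant on each component and contains all of its covectors. Since $I$ is thick, this contradicts $\py(\cA)\leqslant k$.
\end{proof}

\subsection*{Avoiding classes}

Lemma~\ref{l:chain} implies that two highly connected classes remain so when a few typical classes are deleted. The passage to nested separations in the proof is a standard technique; see \cite{GGW} and \cite{HZ}.

\begin{proposition}\label{p:avoid}
Fix $k,c,j,s$ and set $h\coloneqq s+(2k+1)j$. Suppose that $\py(V)\leqslant k$, that a face $W$ of excess at most $c$ has classes $D_1,\dotsc,D_m$, and that $\kappa(D_1,D_2)\geqslant h$. Delete $j$ of the classes $D_3,\dotsc,D_m$, chosen uniformly at random. Then $\kappa(D_1,D_2)\geqslant s$ with probability $1-O(m^{-1/2})$, where the constant depends only on $k,c,j,s$.
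\end{proposition}

\begin{proof}
Let $F$ be the set of elements that vanish on $W$. Contract elements of $F$ and delete elements of $D_3,\dotsc,D_m$ for as long as $\kappa(D_1,D_2)\geqslant h$. It suffices to treat the resulting minor, in which the face $V_F$ is the restriction of $W$. We may assume that some element outside $D_1\cup D_2$ survives, so that $\kappa(D_1,D_2)=h$.

\emph{Constructing a chain.} Call $P$ tight if $D_1\subseteq P\subseteq E\setminus D_2$ and $\lambda(P)=h$. Tight sets are closed under union and intersection. Each $e\notin D_1\cup D_2$ has a removal that lowers $\kappa$, so there are two tight sets that differ exactly in $e$. Hence a maximal nested family of tight sets has the form $D_1=P_0\subset\dotsb\subset P_n=E\setminus D_2$ with $P_i=P_{i-1}\cup\{e_i\}$.

Since $\lambda(P_{i-1})=\lambda(P_i)$, the element $e_i$ lies in both or neither of the spaces $\spn{P_{i-1}}$ and $\spn{E\setminus P_i}$. By minimality, it is nonzero and lies in the span of the other elements. In the first case, contracting $e_i$ lowers $\kappa$, so deleting it does not, and $e_i\in F$. Moreover, $e_i\in\partial P_{i-1}=\partial P_i$. In the second case, deleting $e_i$ lowers $\kappa$, so contracting it does not, and $e_i\notin F$. Moreover, there is a linear form $y_i$ on $\partial P_{i-1}$ such that $u\mapsto u+y_i(u)e_i$ is an isomorphism onto $\partial P_i$.

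These maps identify all the spaces $(\partial P_i)^*$ with one space $\Omega$. We obtain a chain with states $\sigma_i=f|_{\partial P_i}$, with covectors $z_i=e_i$ in the first case, and with variables $\xi_i=f(e_i)$ in the second. The elements of the second kind are independent modulo $\spn{D_1}$, so all values of the variables come from some $f\in V$. Hence the chain has Pythagoras number at most $k$. We have $\sigma_0=0$ exactly when $1_{D_1}f\in V$, and similarly for $\sigma_n$ and $D_2$. Therefore, the subspace $W_0$ of $W$ that vanishes on $D_1\cup D_2$ is the space of solutions to
\[
  \sigma_0=\sigma_n=0\qquad\text{and}\qquad z_i(\sigma_i)=0\ \text{ for all covectors $z_i$}.
\]
From now on, a class means the nonempty surviving part of one of $D_3,\dotsc,D_m$. An element of $W_0$ that vanishes at one member of a class vanishes on that class. The elements of $W_0$ supported on $l$ given classes form a space of dimension between $l-c$ and $l$.

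\emph{Locating the classes.} At most $c+h$ classes have members on both sides of a given gap between positions. Otherwise, they support a nonzero $f\in W_0$ whose state at the gap is zero. The parts of $f$ on the two sides then lie in $W_0$, and each vanishes somewhere on every one of these classes, so $f=0$.

Cut the chain into $O(\sqrt m)$ intervals, called windows, each containing the first members of $O(\sqrt m)$ classes. By Lemma~\ref{l:chain}, only $O(1)$ windows are thick. Hence all but $O(\sqrt m)$ classes lie inside a single window that is not thick. Fix such a window and consider the classes inside it.

At most $2(c+h)$ of them meet two components of the graph of the window. Otherwise, some colouring of the components in red and blue makes more than $c+h$ classes two-coloured. These support a nonzero $f\in W_0$ whose red part satisfies $\sum\xi_iy_i=0$. Vectors and covectors of different colours are orthogonal, so the red and blue parts of $f$ lie in $W_0$. As before, both vanish.

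Suppose that the class $D$ lies in one component. Let $Z_D$ be the span of the covectors in that component, so that $\dim Z_D\leqslant k$. The \define{hull} of $D$ is the smallest interval containing it. Let $C_D$ be the set of covector positions in both the component and the hull. Let $\cS_D$ be the space of all $\xi$ supported on $D$ that satisfy $z_i(\sigma_i)=0$ for $i\in C_D$ when $\sigma_0=0$. The members of $\cS_D$ for which $Z_D$ annihilates $\sum\xi_iy_i$ satisfy every covector equation in the window. If $l$ classes have $\dim\cS_D\geqslant k+2$, then sums of such members give a subspace of $W_0$ of dimension at least $2l-h$ supported on these classes. Hence $l\leqslant h$.

In total, all but $O(\sqrt m)$ classes in the chain satisfy $\dim Z_D\leqslant k$ and $\dim\cS_D\leqslant k+1$. The bound on classes across a gap also shows that at most $(c+h)m$ pairs of hulls intersect. With probability $1-O(m^{-1/2})$, the chosen classes that meet the chain therefore satisfy both inequalities and have disjoint hulls.

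\emph{Counting the loss.} Delete the chosen classes $D$ and contract the sets $C_D$. Contract all other vectors and delete all other covectors. In the resulting minor $N$ on $D_1\cup D_2$, the number $\lambda_N(D_2)$ is the dimension of the space of possible final states, minus the dimension of the space of final states that are possible with $\sigma_0=0$. Taking $\xi=0$ shows that the first dimension is at least $h-kj$. Since the hulls are disjoint, the equations for $\xi$ are block triangular, so the second dimension is at most $\sum_D\dim\cS_D\leqslant(k+1)j$. Thus $\lambda_N(D_2)\geqslant s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classes}]
Suppose that $\py(V)\leqslant k$ and set $q\coloneqq k+c+1$. Apply Proposition~\ref{p:avoid} with $j=q-2$ and $s=2q$. For large $m_0$, a union bound gives $q$ classes such that any two of them have $\kappa\geqslant2q$ after the other $q-2$ are deleted. Contracting all elements outside these classes gives a face of dimension $r$ with $k+1\leqslant r\leqslant q$. Keep $r$ of the $q$ classes that give coordinates on this face, and delete the other $q-r$. Lemma~\ref{l:star} yields $\py(V)\geqslant r>k$.
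\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unsplittable sets}\label{s:split}

\noindent
We prove Theorem~\ref{t:split} by examining a limit of counterexamples. Sections~\ref{s:link} and~\ref{s:irr} rule out large uniform minors. In their absence, we construct a face that contradicts Theorem~\ref{t:classes}.

\subsection*{Passing to a limit}

A set $A\subseteq E$ is \define{well-linked} if $\lambda(P)\geqslant\min\{|A\cap P|,|A\setminus P|\}$ for all $P\subseteq E$. Testing indicator functions shows that unsplittable sets are well-linked. The next lemma adapts an argument of Geelen, Gerards, Robertson, and Whittle \cite{GGRW}.

\begin{lemma}\label{l:small}
Suppose that $A$ is well-linked in $V$, but not in any proper minor containing $A$. If $|A\cap P|\leqslant|A\setminus P|$, then $|P|<\lambda(P)+16^{\lambda(P)}$.
\end{lemma}

\begin{proof}
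We have $|A\cap P|\leqslant\lambda(P)$, and so $\lambda(P\setminus A)\leqslant2\lambda(P)$. It suffices to show, by induction on $s$, that a set $P$ disjoint from $A$ with $\lambda(P)\leqslant s$ has fewer than $4^s$ elements. Let $e\in P$, and let $N$ be either the deletion $V\backslash e$ or the contraction $V/e$. Some $Q$ satisfies $\lambda_N(Q)<\min\{|A\cap Q|,|A\setminus Q|\}\leqslant\lambda(Q\cup P)$. Submodularity of rank gives
\[
  \lambda_N(Q\cap P)+\lambda(Q\cup P)\leqslant\lambda_N(Q)+\lambda(P),
\]
so $\lambda_N(Q\cap P)<s$. The same holds for the complement of $Q$. This is impossible for $s=0$. In general, we obtain two bipartitions of $P\setminus\{e\}$, one for each choice of $N$. If $P_1$ is a part of the first and $P_2$ is a part of the second, then the Bixby--Coullard inequality (see \cite{GGRW}) gives
\[
  \lambda(P_1\cap P_2)+\lambda(P_1\cup P_2\cup\{e\})\leqslant\lambda_{V\backslash e}(P_1)+\lambda_{V/e}(P_2)+1\leqslant2s-1.
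\]
The induction hypothesis applies to one of the two sets on the left, so $|P_1\cap P_2|<4^{s-1}$. Summing over the four intersections gives $|P|<4^s$.
\end{proof}

Assume from now on that Theorem~\ref{t:split} fails. For some $k$, there are configurations with Pythagoras number at most $k$ and arbitrarily large unsplittable sets. In each, choose a minimal minor in which the unsplittable set remains well-linked. Taking ultraproducts, we obtain a real closed field $\FF$, an internal configuration $\widehat V$ with an infinite unsplittable set $A$, and a minor $V\subseteq\FF^E$ of $\widehat V$ with $A\subseteq E$. They have the following properties.
\begin{compactenum}[\upshape (a)]
\item If an internal set $P\subseteq E$ and its complement are infinite, then $\lambda_V(P)$ is infinite.
\item If $t$ is internal and $\rho_{\widehat V}(t)$ is finite, then $t$ is constant on all but finitely many elements of $E$.
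\end{compactenum}
Property~(a) follows from Lemma~\ref{l:small}. For (b), some fibre $P$ contains infinitely many elements of $A$, and $\lambda_V(P\cap E)\leqslant\rho_{\widehat V}(t)$, so (a) applies.

For an ultrafilter $p$ on the internal subsets of $E$, the internal functions modulo equality on members of $p$ form a formally real field $K_p\supseteq\FF$. We call its elements \define{germs}. Any finite-dimensional space of internal functions injects into $K_p$ after restriction to a sufficiently small member of $p$.

\subsection*{Excluding uniform minors}

\begin{proposition}\label{p:uniform}
There is a finite $u$ such that no fundamental matrix of $V$ has a $u\times u$ submatrix all of whose subdeterminants are nonzero.
\end{proposition}

\begin{proof}
Suppose not, and let $r$ be a large finite integer to be chosen below. By overspill, $V$ has a minor $W$ of dimension $r$ on an infinite set, any $r$ elements of which are independent. Choose a non-principal ultrafilter $p$ containing this set. Call a subspace of $K\coloneqq K_p$ \define{admissible} if it is the image of a finite-dimensional minor of $\widehat V$ on a member of $p$. We identify $W$ with its image. Let $m$ be the integer from Proposition~\ref{p:irr}.

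\emph{Raising one displacement rank.} Let $N$ be admissible with $\dist(N,W)\leqslant e$, and let $s\in K\setminus\FF$ satisfy $\rho_N(s)\leqslant m$. We claim that, if $5j+m+e<r$, then some admissible $N'$ satisfies
\begin{equation}\label{e:raise}
  \dist(N,N')\leqslant j^2+j\qquad\text{and}\qquad\rho_{N'}(s)\geqslant j.
\end{equation}
Represent $W$, $N$, and $s$ on a set $S\in p$ so small that $W+N+sN$ injects into $K$. By (b) and Theorem~\ref{t:link}, the number $\mu_{\widehat V}(s)$ is infinite. Proposition~\ref{p:local} gives a minor $V'$ of $\widehat V$, having $N$ as a minor, such that $\mu_{V'}(s)\geqslant10j+m+e$ and $\lambda_{V'}(S)$ is finite. Thus $N^+\coloneqq V'|_S$ has finite dimension. Choose $S'\subseteq S$ in $p$ such that the restriction of $N^++sN^+$ to $S'$ injects into $K$.

Suppose that $\mu_{V'}(s|_{S'})<j$. Theorem~\ref{t:link} gives an extension $\tilde s$ of $s|_{S'}$ with $\rho_{V'}(\tilde s)<5j$. By \eqref{e:rho}, the function $g\coloneqq\tilde s|_S-s$ satisfies $\rho_W(g)<5j+m+e<r$. If $f$ and $gf$ both lie in $W$, then $gf=0$, because it vanishes on the infinite set $S'$. Since any $r$ elements are independent on $W$, the support of $g$ has fewer than $5j+m+e$ elements. The displacement rank of a function is at most the size of its support, so $\mu_{V'}(s)<10j+m+e$, a contradiction.

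Hence $\mu_{V'}(s|_{S'})\geqslant j$. Applying Proposition~\ref{p:local} to the minor $N|_{S'}$ of $V'$ gives a minor $N'$ on $S'$ that satisfies \eqref{e:raise}. It lies in $N^+|_{S'}$, so its image in $K$ also satisfies \eqref{e:raise}. This proves the claim.

\emph{Producing too many functions.} Choose $l$ with $2^l>lm+1$. Starting from $h_l\coloneqq m$, define
\[
  j_i\coloneqq2^{l+1}lh_i+1\qquad\text{and}\qquad h_{i-1}\coloneqq h_i+j_i^2+j_i
\]
for $i=l,\dotsc,1$, and take $r$ large compared with these numbers. Set $N_0\coloneqq W$. Alternating between Proposition~\ref{p:irr} and the claim, we find $s_i\in K\setminus\FF$ and admissible spaces $N_i$, for $1\leqslant i\leqslant l$, with
\[
  \rho_{N_{i-1}}(s_i)\leqslant m,\qquad\dist(N_{i-1},N_i)\leqslant j_i^2+j_i,\qquad\rho_{N_i}(s_i)\geqslant j_i\,.
\]
By \eqref{e:rho}, we have $\rho_{N_i}(s_{i'})\leqslant h_i$ for $i'>i$, and $\rho_{N_i}(s_{i'})\leqslant h_0$ for all $i'$. The squarefree monomials in $s_i,\dotsc,s_l$ are linearly independent over $\FF$, by descending induction on $i$. Indeed, a relation would express $s_i$ as a ratio of multi-affine polynomials in $s_{i+1},\dotsc,s_l$, and then \eqref{e:rho} would give $\rho_{N_i}(s_i)\leqslant2^{l+1}lh_i<j_i$.

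On the other hand, fix $i$ and any $m+1$ monomials in $s_1,\dotsc,s_l$ of degree at most $m$. Each has displacement rank at most $mh_0$ on $N_{i-1}$. As $r$ is large, some nonzero $f$ multiplies all of them into $N_{i-1}$. For every $n\in\NN$, we have $\dim\sum_{a\leqslant n}s_i^aN_{i-1}\leqslant\dim N_{i-1}+nm$, and $s_i$ is transcendental over $\FF$. Hence these $m+1$ monomials are dependent over $\FF(s_i)$. The $\FF(s_i)$-spans of the monomials of degree at most $0,1,\dotsc,m$ therefore have dimension at most $m$, so two consecutive spans coincide. It follows that $L\coloneqq\FF(s_1,\dotsc,s_l)$ has degree at most $m$ over $\FF(s_i)$.

Thus $L$ is the function field of a curve on which each $s_i$ has a polar divisor of degree at most $m$. The squarefree monomials lie in the Riemann--Roch space of the sum of these divisors, which has dimension at most $lm+1<2^l$. This contradicts their independence.
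\end{proof}

Fix a basis $B$ for $V$. Proposition~\ref{p:uniform} has two consequences.
\begin{compactenum}[\upshape (a)]
\setcounter{enumi}{2}
\item At a non-principal ultrafilter $p$, the germs of the $x_b$ span a finite-dimensional space.
\item Given distinct $b_0,b_1,\ldots\in B$ and a non-principal ultrafilter $q$ on $\NN$, the germs at $q$ of the sequences $(x_{b_i}(z))_{i\in\NN}$, for $z\in E$, span a finite-dimensional space.
\end{compactenum}
Indeed, given $u$ functions with independent germs, we can choose $u$ points successively so that all subdeterminants of the matrix of values are nonzero. Each new condition asks that a nontrivial combination of the functions be nonzero at the new point, and this holds on a member of the ultrafilter.

\subsection*{Constructing a face of bounded excess}

\begin{lemma}\label{l:infinite}
There are a basis $B$ for $V$ and elements $b_0,b_1,\ldots\in B$ such that every nontrivial finite linear combination of the $x_{b_i}$ has infinite support.
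\end{lemma}

\begin{proof}
Start with any basis $B$. If it does not work, then there is a subspace of $V$ of finite dimension $e$ that contains, for each $b\in B$, an element $g_b$ such that $x'_b\coloneqq x_b-g_b$ has finite support. Choose the $g_b$ internally so as to minimize these supports. By overspill, their sizes have a finite bound $d$. Consider the bipartite graph that joins $b\in B$ to $z\notin B$ when $x'_b(z)\ne0$.

Suppose that this graph has no path on $l$ vertices, for some finite $l$. A depth-first search forest then gives at most $l$ vertices whose removal leaves components of size at most $|E|/2$. Grouping these components gives a partition of $E$ into two infinite sets with connectivity at most $l+2e$, contrary to (a). Hence there are paths of all finite lengths.

Galvin, Rival, and Sands \cite{GRS} prove that a graph with a sufficiently long path and no $K_{d+1,d+1}$ subgraph has an induced path of any prescribed length. By overspill, our graph has an infinite induced path. Choose an infinite internal family of disjoint, mutually non-adjacent, infinite subpaths with their ends in $B$. Let $W$ be the face obtained by contracting the elements of $B$ off these subpaths and the elements of $E\setminus B$ on them. Each subpath contributes one more variable than equation, so $W$ has infinite dimension.

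If $f\in W$ satisfies $\sum_bf(b)g_b=0$, then $f=\sum_bf(b)x'_b$, so the values $f(b)$ along a subpath are all zero or all nonzero. The finitely supported members of $W$ therefore form a space of dimension at most $e$. Contracting finitely many more elements gives an infinite-dimensional face with no finitely supported member other than $0$. Every face is spanned by part of the dual basis of a suitable basis, so the lemma follows.
\end{proof}

\begin{proposition}\label{p:face}
There is a finite $c$ such that $V$ has faces of arbitrarily large finite dimension and excess at most $c$, all of whose classes are infinite.
\end{proposition}

\begin{proof}
Write $x_i\coloneqq x_{b_i}$ for the sequence in Lemma~\ref{l:infinite}. For $I\subseteq\NN$, let $\cX_I$ be the space of finite combinations of the $x_i$ with $i\in I$, and set $\cX\coloneqq\cX_\NN$. For finite $I$, the space $\cX_I$ is a face, so $\dim\cX_I^2\leqslant k|I|$. Fix a non-principal ultrafilter $q$ on $\NN$. Call an internal set $D\subseteq E$ \define{negligible} if $\cX_Q|_D$ has finite dimension for some $Q\in q$. Finite sets are negligible, as are subsets and finite unions of negligible sets.

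\emph{Separating supports.} We claim that the subspace $\cX^0\subseteq\cX$ of functions with negligible support has finite codimension. If not, then (c) allows us to choose successively $f_1,\dotsc,f_{k+1}\in\cX\setminus\cX^0$ and ultrafilters $p_1,\dotsc,p_{k+1}$ containing no negligible set, such that $f_a$ has nonzero germ at $p_a$ and zero germ at $p_1,\dotsc,p_{a-1}$. The set
\[
  D_a\coloneqq\{z\in E: f_a(z)\ne0\text{ and }f_b(z)=0\text{ for all }b>a\}
\]
belongs to $p_a$, so it is not negligible. Let $I$ be a finite set with $f_1,\dotsc,f_{k+1}\in\cX_I$. For $q$-almost all $i$, we have $(f_ax_i)|_{D_a}\notin\cX_I^2|_{D_a}$ for every $a$. The $k+1$ products $f_ax_i$ are then independent modulo $\cX_I^2$, so adjoining $i$ to $I$ raises $\dim\cX_I^2$ by at least $k+1$. Repeating this contradicts $\dim\cX_I^2\leqslant k|I|$, which proves the claim.

By (d), finitely many elements $z_1,\dotsc,z_l$ span the germs at $q$ of all elements of $E$. Let $\cX'\subseteq\cX^0$ be the subspace on which they vanish, and let $c$ be its codimension in $\cX$. For each $a\in\NN$, the union $D$ of the supports of the members of $\cX'\cap\cX_{\leqslant a}$ is negligible. Hence there is a single $Q_a\in q$ such that every $z\in D$ agrees on $\cX_{Q_a}$ with a combination of $z_1,\dotsc,z_l$. In particular, $\cX'\cap\cX_{Q_a}$ vanishes on $D$. After passing to a subsequence of the $x_i$, we may therefore assume that
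\begin{equation}\label{e:disjoint}
  fg=0\qquad\text{whenever }f\in\cX'\cap\cX_{\leqslant a}\text{ and }g\in\cX'\cap\cX_{>a}\text{ for some }a.
\end{equation}

Let $\phi\colon\cX\to\Omega\coloneqq\cX/\cX'$ be the quotient map, so that $\dim\Omega\leqslant c$. An element $z\in E$ that vanishes on $\cX'$ factors through $\phi$. For any other $z$, define its \define{position} to be the least $a$ such that $z$ does not vanish on $\cX'\cap\cX_{\leqslant a}$. By \eqref{e:disjoint}, it vanishes on both $\cX'\cap\cX_{<a}$ and $\cX'\cap\cX_{>a}$. Thus there are $\zeta_z\in(\Omega\oplus\Omega)^*$ and $\gamma_z\in\FF$ such that every $f=\sum_i\xi_ix_i$ satisfies
\begin{equation}\label{e:state}
  f(z)=\zeta_z\Bigl(\textstyle\sum_{i<a}\xi_i\phi(x_i),\ \sum_{i\geqslant a}\xi_i\phi(x_i)\Bigr)+\gamma_z\xi_a\,.
\end{equation}

\emph{Cutting out the face.} The span of the $\zeta_z$ with position at least $a$ is a fixed space $Z$ for all large $a$, say for $a\geqslant a_0$. Given a finite $m$, choose consecutive finite intervals $J_0,I_1,J_1,\dotsc,I_m,J_m$, starting at $a_0$, such that $|I_a|=c+1$ and the $\zeta_z$ with position in any one $J_a$ span $Z$. Choose a minimal $I'_a\subseteq I_a$ for which some nonzero $\pi_a\in\cX_{I'_a}$ has $(\phi(\pi_a),-\phi(\pi_a))\in Z^\perp$. By minimality, $\pi_a$ is unique up to a scalar.

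Let $W$ be the face of $\bigoplus_a\cX_{I'_a}$ obtained by contracting all elements that do not have a position in some $I_a$; finitely many of these contractions suffice. For $f=\sum_af_a$, the elements with position in $J_a$ impose the condition
\begin{equation}\label{e:cond}
  \bigl(\phi(f_1+\dotsb+f_a),\ \phi(f_{a+1}+\dotsb+f_m)\bigr)\in Z^\perp.
\end{equation}
The other contracted elements impose conditions on $\phi(f)$ alone. Subtracting consecutive instances of \eqref{e:cond} shows that $W$ is a subspace of $\bigoplus_a\FF\pi_a$ defined by conditions on $\phi(f)$. Hence $\dim W\geqslant m-c$. By \eqref{e:state} and \eqref{e:cond}, the value on $W$ of an element with position in $I_a$ depends only on $f_a$. Thus $W$ has at most $m$ classes, and its excess is at most $c$.

No nonzero member of $W$ has finite support, so the infinite classes span $W^*$ and at most $c$ classes are finite. Contracting the finite classes does not increase the excess, and it leaves a face of dimension at least $m-2c$ whose classes are all infinite.
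\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:split}]
If the theorem fails, then Proposition~\ref{p:face} gives faces of $V$ with excess at most $c$ and an arbitrarily large finite number of classes, all infinite. By (a), the number $\kappa(D,D')$ is infinite for any two distinct classes. Theorem~\ref{t:classes} now gives $\py(V)>k$, which is a contradiction.
\end{proof}

\end{document}
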